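\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Ch}{\mathcal C}

\title[The P\'al inequality in high dimension]{The sharp P\'al inequality in high dimension for bodies with mirror symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\'al's problem asks for the least volume of a convex body of given minimal width in $\R^n$; it is open for every $n\geq3$. We determine the exact exponential rate of this volume, as $n\to\infty$, among bodies invariant under a reflection group with $o(n)$ irreducible components, in particular among bodies with the symmetries of the regular simplex. The least ratio of volume radius to width tends to an explicit constant $\gamma_*\approx0.3139$, which is smaller than the value for the simplex. We also prove two quantitative versions of the inequality, one in terms of the inradius and one in terms of an asymmetry of Fraenkel type.
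\end{abstract}

\maketitle

\section{Introduction}

A convex body contains a unit segment in every direction exactly when its minimal width is at least $1$. Kakeya's question about the smallest such body was answered in the plane by P\'al \cite{pal}: it is the equilateral triangle. Stable forms of this theorem were obtained by Lucardesi and Zucco \cite{lz}. In no higher dimension is the answer known (see \cite{acfh,gms}). The regular simplex is not a minimizer, since its vertices can be cut off without changing the width. The classical candidate in $\R^3$, proposed by Heil \cite{heil}, is a different body with the same symmetries as the tetrahedron.

For large $n$ the first thing to ask for is the exponential rate of the least volume. Let $|K|$, $\omega(K)$ and $r(K)$ be the volume, the minimal width and the inradius of a convex body $K\subset\R^n$. Let $\kappa_n$ be the volume of the unit ball, and let
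\[
\rho(K):=\left(|K|/\kappa_n\right)^{1/n}
\]
be the \emph{volume radius}. Firey's estimate $|K|\geq 2\omega^n(K)/(\sqrt3\,n!)$ from \cite{fir} gives no dimension-free bound for $\rho/\omega$. Such a bound comes from the Rogers--Shephard inequality \cite{rs1}: since $K-K$ contains a ball of radius $\omega(K)$,
\begin{equation}\label{quarter}
\frac{\rho(K)}{\omega(K)}\geq\frac14 .
\end{equation}
For the ball the ratio is $1/2$. For the bodies of constant width of Arman, Bondarenko, Nazarov, Prymak and Radchenko \cite{abnpr} it is about $0.445$, and for the regular simplex it tends to $\sqrt{e/(8\pi)}\approx0.3289$. Like Heil's body, these examples have many mirror symmetries. The restriction of the constant width problem to bodies with the symmetries of a simplex is posed in \cite[Question 1]{abpr}.

In this paper we find the sharp asymptotic constant in P\'al's problem for bodies of this kind. Place the centroid of $K$ at the origin. If $K$ is invariant under a finite group generated by reflections, then $\R^n$ splits into irreducible subspaces of this group, where each dimension of the fixed subspace counts as one. We let $\nu(K)\in\{1,\dots,n\}$ be the least possible number of these subspaces. Thus $\nu(K)=1$ if $K$ has the symmetries of a regular simplex, and $\nu(K)\leq2$ if $K$ is invariant under permutations of the coordinates. The constant is
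\begin{equation}\label{gamma}
\gamma_*:=\frac1{2\sqrt\pi}\min_{s>0}Z(s),\qquad
Z(s):=e^{-s^2/4}\left(\frac{2\sinh(s^2/2)}{s}+\int_s^\infty e^{-x^2/2}\,dx\right),
\end{equation}
and numerically $\gamma_*\approx0.3139$. Error terms are expressed through the decreasing function
\[
\e(t):=\frac{\log(e^2t)}{\sqrt t},\qquad t\geq1 .
\]
Throughout, $C$ and $c$ denote positive absolute constants, which may vary from one formula to the next.

\begin{theorem}[Sharp asymptotic P\'al inequality]\label{teo1}
Every convex body $K\subset\R^n$ satisfies
\begin{equation}\label{eq1}
\frac{\rho(K)}{\omega(K)}\geq\gamma_*-C\,\e\Big(\frac n{\nu(K)}\Big).
\end{equation}
The constant $\gamma_*$ is optimal: the polytope $P_n$ defined in \eqref{Pn} has the symmetries of the regular $n$-simplex and satisfies
\begin{equation}\label{eq1sharp}
\omega(P_n)\geq1,\qquad |P_n|\leq Cn\,\gamma_*^n\kappa_n .
\end{equation}
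\end{theorem}

So the least volume of a body of width $1$ with $\nu(K)=o(n)$ is $(\gamma_*+o(1))^n\kappa_n$. A sequence of bodies that does exponentially better must have $\nu(K)\geq an$ for some $a>0$.

Our first quantitative version is the counterpart of \cite[Theorem 1.1]{lz}, where the deficit controls the excess of $r/\omega$ over its least value. In high dimension this least value tends to $0$.

\begin{theorem}[Quantitative version via inradius]\label{teo2}
Every convex body $K\subset\R^n$ satisfies
\begin{equation}\label{eq2}
\frac{\rho(K)}{\omega(K)}-\gamma_*\geq\frac{\gamma_*}{256}\left(\frac{r(K)}{\omega(K)}\right)^2-C\,\e\Big(\frac n{\nu(K)}\Big).
\end{equation}
\end{theorem}

The second version identifies the shape of almost minimizers. For a body $K$ with the same simplex symmetries as $P_n$, set
\begin{equation}\label{asym}
\mathcal A(K):=1-\max_{\pm}\frac{\rho\big(K\cap\pm\omega(K)P_n\big)}{\rho(K)} .
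\end{equation}
This is a Fraenkel asymmetry, measured on the scale of volume radii.

\begin{theorem}[Quantitative version via asymmetry]\label{teo3}
Every convex body $K\subset\R^n$ with the symmetries of the regular simplex satisfies
\[
\frac{\rho(K)}{\omega(K)}-\gamma_*\geq c\,\mathcal A(K)^2-C\,\e(n).
\]
\end{theorem}

\begin{remark}[Sharpness and scope]
The exponent $2$ in \eqref{eq2} cannot be lowered, whereas the sharp exponent in the plane is $1$. We make no such claim for Theorem~\ref{teo3}. Our results do not settle P\'al's problem for arbitrary bodies: they are asymptotic, and when $\nu(K)$ is comparable to $n$ they say less than \eqref{quarter}. We conjecture that $\rho/\omega\geq\gamma_*-o(1)$ holds without any symmetry.
\end{remark}

The proof places a symmetric body between a permutohedron and the polar of a permutohedron with almost the same volume radius. This replaces the body by a concave function on $[0,1]$, and the width by a Dirichlet integral. Some ingredients are borrowed. Working in a Weyl chamber goes back, for volume inequalities, to Barthe and Fradelizi \cite{bf}; see also \cite{bk}. Maximizing a product of coordinates to obtain a supporting functional is Lozanovskii's device \cite{loz}. The encoding of a log-concave density by a concave function on $[0,1]$ is that of Bobkov \cite{bob}, and the outcome is an instance of the maximum entropy principle for volumes (compare \cite{kp}).

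The paper proceeds as follows. Section~\ref{sec-vol} contains the estimates on permutohedra, and Section~\ref{sec-1d} solves the one-dimensional problem. In Section~\ref{sec-main} we prove \eqref{eq1} and Theorem~\ref{teo2}, and in Section~\ref{sec-asym} we prove Theorem~\ref{teo3}. Section~\ref{sec-sharp} establishes \eqref{eq1sharp} and the sharpness of the exponent.

\section{Estimates of the volume via permutohedra}\label{sec-vol}

Let $N=n+1\geq2$, and identify $\R^n$ with
\[
H_N:=\{x\in\R^N:\ x_1+\dots+x_N=0\}.
\]
The symmetry group of the regular simplex is the group $S_N$ of permutations of the coordinates. A fundamental domain is the chamber
\[
\Ch:=\{x\in H_N:\ x_1\geq\dots\geq x_N\}.
\]
We describe a vector either by its \emph{gaps} or by its \emph{partial sums},
\[
g_j(x):=x_j-x_{j+1},\qquad s_j(x):=x_1+\dots+x_j\qquad(1\leq j\leq n),
\]
with $s_0=s_N=0$. A vector lies in $\Ch$ if and only if its gaps are nonnegative, that is, if and only if $j\mapsto s_j$ is concave. For $x,y\in H_N$, summation by parts gives
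\begin{equation}\label{parts}
\langle x,y\rangle=\sum_{j=1}^ng_j(x)s_j(y),\qquad s_i(x)=\sum_{j=1}^nG_{ij}\,g_j(x),
\end{equation}
where $G_{ij}:=\min\{i,j\}(N-\max\{i,j\})/N>0$. The Gram determinant of the vectors $e_j-e_{j+1}$ is $N$. Hence every $S_N$-invariant body $K$ satisfies
\begin{equation}\label{volK}
|K|=\frac{N!}{\sqrt N}\,|g(K\cap\Ch)|,\qquad g=(g_1,\dots,g_n).
\end{equation}

The \emph{permutohedron} of $v$ is $\Pi(v):=\operatorname{conv}(S_Nv)$. By Rado's theorem \cite{rado}, for $x,v\in\Ch$,
\begin{equation}\label{rado}
x\in\Pi(v)\quad\Longleftrightarrow\quad s_i(x)\leq s_i(v)\ \text{ for all }i .
\end{equation}
For $y\in\Ch\setminus\{0\}$ we also consider the dilated polar body
\[
P(y):=n\,\Pi(y)^\circ=\{x\in H_N:\ \langle x,\sigma y\rangle\leq n\ \text{ for all }\sigma\in S_N\}.
\]
By the rearrangement inequality, $P(y)\cap\Ch$ is the simplex on which $\sum_js_j(y)g_j(x)\leq n$. Therefore
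\begin{equation}\label{volP}
|P(y)|=\sqrt N\,n^n\prod_{j=1}^n\frac1{s_j(y)} .
\end{equation}
For permutohedra we have a matching estimate from below.

\begin{lemma}\label{lem-perm}
For every $v\in\Ch$,
\[
|\Pi(v)|\geq e^{-Cn\e(n)}\,n^n\prod_{j=1}^ng_j(v).
\]
\end{lemma}

\begin{proof}
Write $\e=\e(n)$. The numbers $\log(j/(N-j))$, $1\leq j\leq n$, lie in $[-\log n,\log n]$. We may thus split $\{1,\dots,n\}$ into at most $2\sqrt n+1$ blocks, on each of which these numbers vary by at most $\e$. For $j<k$ and every $i$ we have
\[
\frac{N-k}{N-j}\leq\frac{G_{ik}}{G_{ij}}\leq\frac kj .
\]
Consequently $G_{ik}\leq e^\e G_{ij}$ whenever $j$ and $k$ belong to the same block, in either order.

Suppose that $x\in\Ch$ satisfies
\[
\sum_{j\in I}g_j(x)\leq e^{-\e}\sum_{j\in I}g_j(v)\qquad\text{for every block }I.
\]
Then $s_i(x)\leq s_i(v)$ for all $i$ by \eqref{parts}, so $x\in\Pi(v)$. In gap coordinates these points form a product of simplices. By the arithmetic--geometric mean inequality and the bound $b!\leq e\sqrt b\,(b/e)^b$, the factor belonging to a block $I$ of size $b$ has volume
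\[
\frac{e^{-\e b}}{b!}\Big(\sum_{j\in I}g_j(v)\Big)^b\geq\frac{e^{(1-\e)b}}{e\sqrt n}\prod_{j\in I}g_j(v).
\]
Multiply over the blocks, and use \eqref{volK} together with $N!\,e^n/\sqrt N\geq n^n$.
\end{proof}

We need the next statement for several copies of this structure at once. Consider
\begin{equation}\label{blocks}
E=H_{N_1}\oplus\dots\oplus H_{N_m},\qquad W=S_{N_1}\times\dots\times S_{N_m},
\end{equation}
with $n_i=N_i-1\geq1$ and $n=n_1+\dots+n_m$. We write $x=(x^1,\dots,x^m)$ for points of $E$, and $\Ch_E$ for the product of the chambers.

For $y\in\Ch\subset H_N$, the sequence $\min\{s_j(y),s_{N-j}(y)\}$ is concave. So it defines a vector $\widehat y\in\Ch$ by
\begin{equation}\label{hat}
s_j(\widehat y\,):=\min\{s_j(y),s_{N-j}(y)\}.
\end{equation}
For $y\in\Ch_E$ we define $\widehat y$ block by block.

\begin{proposition}\label{sandwich}
Let $K\subset E$ be a $W$-invariant convex body. There exist $v\in K\cap\Ch_E$ and $y\in\Ch_E$ such that $g_j(v^i)\,s_j(y^i)=1$ for all $i,j$, and
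\begin{equation}\label{three}
\Pi(v^1)\times\dots\times\Pi(v^m)\subset K,\qquad
r(K)\,|y|\leq n,\qquad \omega(K)\,|\widehat y\,|\leq2n .
\end{equation}
\end{proposition}

\begin{proof}
The group $W$ has no fixed vector other than $0$. Averaging an inscribed ball over $W$ shows that $K$ contains the ball of radius $r(K)$ centered at $0$.

Let $v$ maximize $\prod_{i,j}g_j(x^i)$ over $x\in K\cap\Ch_E$. All its gaps are positive, and we define $y\in E$ by $s_j(y^i)=1/g_j(v^i)$. The inclusion in \eqref{three} holds by invariance and convexity. By \eqref{parts}, the first order condition at $v$ reads
\begin{equation}\label{kkt}
\langle x,y\rangle\leq\langle v,y\rangle=n\qquad\text{for all }x\in K\cap\Ch_E .
\end{equation}
Moving $v$ slightly towards its image under the transposition of two adjacent coordinates of a block, we stay in $K\cap\Ch_E$. Then \eqref{kkt} shows that the corresponding gap of $y$ is nonnegative, so $y\in\Ch_E$.

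By the rearrangement inequality, \eqref{kkt} extends to all $x\in K$. In other words, the support function satisfies $h_K(y)=n$. This gives $r(K)|y|\leq n$.

Finally, \eqref{rado} shows that $\widehat y$ is a convex combination of points of $Wy$, whence $h_K(\widehat y\,)\leq n$. The sequence \eqref{hat} is invariant under $j\mapsto N-j$, which means that $-\widehat y$ is obtained from $\widehat y$ by reversing the order of the coordinates in each block. So $h_K(-\widehat y\,)\leq n$ as well, and
\[
\omega(K)|\widehat y\,|\leq h_K(\widehat y\,)+h_K(-\widehat y\,)\leq2n.\qedhere
\]
\end{proof}

\begin{remark}
For $m=1$ the proof gives $\Pi(v)\subset K\subset P(y)$. By Lemma~\ref{lem-perm} and \eqref{volP}, the volume radii of these two polytopes agree up to a factor $e^{C\e(n)}$.
\end{remark}

\section{Intermezzo: an inequality for concave functions}\label{sec-1d}

We now have to bound $\prod_js_j(y)$ from above in terms of $|\widehat y\,|$. We first construct the extremal profile.

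The function $Z$ in \eqref{gamma} tends to $+\infty$ as $s\to\infty$, and $Z(s)=\sqrt{\pi/2}\,(1-s^2/4)+O(s^3)$ as $s\to0$. So it has a minimum point $\tau>0$ (numerically, $\tau\approx1.19$). The bound $\int_s^\infty e^{-x^2/2}dx<e^{-s^2/2}/s$ gives $Z(\sqrt2)<\sqrt{e/2}$, and hence $\gamma_*<\sqrt{e/(8\pi)}$.

Put $a:=\tau^2/2$ and define the convex $C^1$ function
\[
\varphi(x):=\begin{cases}\tau x-a,&0\leq x\leq\tau,\\ x^2/2,&x\geq\tau.\end{cases}
\]
Let
\[
T:=\int_\tau^\infty e^{-\varphi},\qquad A:=\int_0^\infty e^{-\varphi}=\frac{e^a-e^{-a}}\tau+T ,
\]
so that $Z(\tau)=e^{-a/2}A$. As a function of $\tau$, the quantity $A$ has derivative $e^a-(A-T)/\tau$. Thus $Z'(\tau)=0$ is equivalent to
\begin{equation}\label{stat}
\tau e^a+T=(1+a)A .
\end{equation}
We define $L\colon[0,1]\to\R$ by $L(0)=0$ and
\[
L(t)=\frac{e^{-\varphi(x)}}A\quad\text{when}\quad t=\frac1A\int_x^\infty e^{-\varphi},
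\]
and we put $t_0:=T/A$.

\begin{lemma}\label{lem-L}
The function $L$ is concave, strictly increasing, and $C^1$ on $(0,1]$. It satisfies
\begin{equation}\label{ode}
L''=-1/L\ \text{ on }(0,t_0),\qquad L'=\tau\ \text{ on }[t_0,1],\qquad L'(t)\leq C\sqrt{\log(e/t)} .
\end{equation}
Moreover $t_0<1/2$, and
\begin{gather}
\int_{t_0}^1\frac{dt}{L(t)}=\tau,\qquad\int_{t_0}^1\frac{t-1/2}{L(t)}\,dt=0,\qquad\tau L(1/2)=1-t_0,\label{bary}\\
\mathcal E(q):=\int_0^q(L')^2=L(q)L'(q)+\min\{q,t_0\},\qquad \mathcal E(1/2)=1,\label{energy}\\
h:=-\int_0^1\log L=\log\big(2\sqrt{\pi e}\,\gamma_*\big).\label{entropy}
\end{gather}
Finally, $L(1/2)\geq1/2$.
\end{lemma}

\begin{proof}
Since $dt/dx=-L$, we have $L'(t)=\varphi'(x)$ and $L''(t)=-\varphi''(x)/L(t)$. For $x\geq\tau$ we also have $t\leq e^{-x^2/2}/(A\tau)$. This proves \eqref{ode}, as well as the first identity in \eqref{bary}.

Let $\overline L$ be the affine function that agrees with $L$ on $[t_0,1]$. Since $L(1)=e^a/A$, formula \eqref{stat} gives $\tau\overline L(1/2)=\tau e^a/A-a=1-t_0$. Hence
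\[
\tau\int_{t_0}^1\frac{t-1/2}{L}\,dt=\int_{t_0}^1\Big(1-\frac{\overline L(1/2)}{L}\Big)dt=0 .
\]
This forces $t_0<1/2$, and \eqref{bary} follows. An integration by parts gives \eqref{energy}.

Next, a direct integration and \eqref{stat} give
\[
\int_0^\infty\varphi e^{-\varphi}=A-\frac{T+\tau e^a}2=\frac{1-a}2A .
\]
Therefore $h=\log A+(1-a)/2=\log Z(\tau)+1/2$, which is \eqref{entropy}. For the last claim, multiply the inequalities $L(1/2)\geq\tau/2$ and $L(1/2)\geq1/(2\tau)$.
\end{proof}

The sequence $0,L(1/N),\dots,L(n/N),0$ is concave. Let $y_*\in\Ch$ be the vector with these partial sums. The polytope of Theorem~\ref{teo1} is
\begin{equation}\label{Pn}
P_n:=\frac{1}{n\sqrt{2N}}\,P(y_*).
\end{equation}

Let $f$ be a concave, piecewise affine function on $[0,1]$ that is positive in $(0,1)$ and vanishes at the endpoints. Set
\[
\widehat f(t):=\min\{f(t),f(1-t)\},\qquad
f^\sharp(t):=\begin{cases}\widehat f(t),&t\leq1/2,\\ \max\{f(t),f(1-t)\},&t>1/2.\end{cases}
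\]
Neither function changes if $f(t)$ is replaced by $f(1-t)$, and $\int_0^1\log f^\sharp=\int_0^1\log f$. Although $f^\sharp$ need not be concave, it lies below a tangent line of $f$. This is enough for the following inequality.

\begin{proposition}\label{prop-1d}
For every such $f$,
\begin{equation}\label{key}
\int_0^1\frac{f^\sharp}L\leq\int_0^{1/2}\widehat f\,'L' .
\end{equation}
More precisely, suppose that $f$ has a nondecreasing supporting line $\Lambda$ at $1/2$, as we may after reflecting $f$. Then $f^\sharp\leq\Lambda$, and the two sides of \eqref{key} differ by $\int_{t_0}^1(\Lambda-f^\sharp)/L$.
\end{proposition}

\begin{proof}
For $t\leq1/2$ we have $f^\sharp(t)\leq f(t)\leq\Lambda(t)$. For $t>1/2$ we have both $f(t)\leq\Lambda(t)$ and $f(1-t)\leq\Lambda(1-t)\leq\Lambda(t)$. So $f^\sharp\leq\Lambda$. Integrating by parts with \eqref{ode}, and then using \eqref{bary}, we obtain
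\[
\int_0^{1/2}\widehat f\,'L'=\int_0^{t_0}\frac{\widehat f}L+\tau f(1/2)
=\int_0^{t_0}\frac{f^\sharp}L+\int_{t_0}^1\frac\Lambda L .\qedhere
\]
\end{proof}

The next lemma passes from vectors to functions.

\begin{lemma}\label{lem-discrete}
Let $y\in\Ch\setminus\{0\}$, and let $f$ be the piecewise affine function with $f(j/N)=s_j(y)$ for $0\leq j\leq N$. Then $\int_0^1(f')^2=N|y|^2$ and, for an absolute constant $C_0$,
\begin{align}
\frac1n\sum_{j=1}^n\log s_j(y)&\leq\int_0^1\log f+\frac{\log N+2}N,\label{d1}\\
\int_0^{1/2}\widehat f\,'L'&\leq\big(1+C_0\e(n)\big)\sqrt{N/2}\;|\widehat y\,|.\label{d2}
\end{align}
\end{lemma}

\begin{proof}
Write $s_j=s_j(y)$ and $I_j=((j-1)/N,j/N)$. The first claim holds because $f'=Ny_j$ on $I_j$. We integrate the concave function $\log f$ exactly on $I_1$ and $I_N$, and bound it by its chords on the other intervals. This gives
\[
N\int_0^1\log f\geq\sum_{j=1}^n\log s_j+\frac{\log s_1+\log s_n}2-2 .
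\]
By concavity, $s_1$ and $s_n$ are at least $\max_js_j/N$, and so at least $(\prod_js_j)^{1/n}/N$. This proves \eqref{d1}.

Let $u$ be the step function equal to $N\widehat y_j$ on $I_j$. It satisfies $u(1-t)=-u(t)$, so $\int_0^{1/2}u^2=N|\widehat y\,|^2/2$, and it is nonnegative on $(0,1/2)$. The mean of $\widehat f\,'$ on $I_j$ is $N\widehat y_j$. As $\widehat f$ is concave, it follows that $\widehat f\,'(t)\leq u(t-1/N)$ for $t>1/N$. On $I_1$ the function $\widehat f$ is linear. Since $L'$ is positive and nonincreasing,
\[
\int_0^{1/2}\widehat f\,'L'\leq N\widehat y_1L(1/N)+\int_0^{1/2}uL'
\leq\Big(C\sqrt{\log N}+\sqrt{N/2}\Big)|\widehat y\,|.
\]
In the last step we used \eqref{ode}, the Cauchy--Schwarz inequality and $\mathcal E(1/2)=1$.
\end{proof}

\section{Proof of the P\'al inequality and of its version via the inradius}\label{sec-main}

We first treat the groups in \eqref{blocks}. Let $\Psi(x):=x-1-\log x$, which is nonnegative for $x>0$.

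\begin{proposition}\label{prop-main}
Let $K\subset E$ be a $W$-invariant convex body. Let $0<\omega\leq\omega(K)$ and $0<r\leq\min\{r(K),\omega/2\}$. Then
\[
\frac{\rho(K)}\omega\geq\gamma_*\exp\Big(\frac{r^2}{256\,\omega^2}-C\e(n/m)\Big).
\]
\end{proposition}

\begin{proof}
Take $v$ and $y$ from Proposition~\ref{sandwich}. Put
\[
\alpha_i:=\frac{n_i}n,\qquad\lambda_i:=\big(1+C_0\e(n_i)\big)\frac{\sqrt{2N_in_in}}\omega ,
\]
and let $f_i$ be the piecewise affine function with $f_i(j/N_i)=s_j(y^i)/\lambda_i$. We define
\[
\Delta:=-\sum_{i=1}^m\alpha_i\int_0^1\log\frac{f_i^\sharp}L .
\]

\smallskip
\emph{(The volume).} By \eqref{three}, Lemma~\ref{lem-perm} and \eqref{d1},
\[
\frac1n\log|K|\geq\sum_{i=1}^m\alpha_i\Big(\log\frac{n_i}{\lambda_i}-\int_0^1\log f_i-C\e(n_i)\Big).
\]
We have $n_i/\lambda_i\geq e^{-C\e(n_i)}\omega/\sqrt{2n}$. The function $t\e(t)$ is concave on $[1,\infty)$, so $\sum_i\alpha_i\e(n_i)\leq\e(n/m)$. Hence
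\[
|K|^{1/n}\geq\frac\omega{\sqrt{2n}}\,e^{h+\Delta-C\e(n/m)} .
\]
Using $\kappa_n^{1/n}\leq\sqrt{2\pi e/n}$ and \eqref{entropy}, we get
\begin{equation}\label{rhoDelta}
\frac{\rho(K)}\omega\geq\gamma_*\,e^{\Delta-C\e(n/m)} .
\end{equation}

\smallskip
\emph{(The width).} By \eqref{d2}, the Cauchy--Schwarz inequality and \eqref{three},
\begin{equation}\label{leq1}
\sum_{i=1}^m\alpha_i\int_0^{1/2}\widehat f_i\,'L'\leq\frac\omega{2n}\sum_{i=1}^m\sqrt{\alpha_i}\,|\widehat y\,^i|\leq\frac{\omega|\widehat y\,|}{2n}\leq1 .
\end{equation}
From the definition of $\Psi$,
\begin{equation}\label{split}
\Delta=\sum_{i=1}^m\alpha_i\int_0^1\Psi\Big(\frac{f_i^\sharp}L\Big)+\Big(1-\sum_{i=1}^m\alpha_i\int_0^1\frac{f_i^\sharp}L\Big).
\end{equation}
The last bracket is nonnegative by Proposition~\ref{prop-1d} and \eqref{leq1}. In particular $\Delta\geq0$.

\smallskip
\emph{(The inradius).} By Lemma~\ref{lem-discrete} and \eqref{three},
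\[
\sum_{i=1}^m\alpha_i\int_0^1(f_i')^2\leq\frac{\omega^2|y|^2}{2n^2}\leq\frac{\omega^2}{2r^2}.
\]
So the indices $i$ with $\int_0^1(f_i')^2\leq\omega^2/r^2$ carry at least half of the total weight $\sum_i\alpha_i=1$. Fix such an index, and let $0<t\leq r^2/(64\omega^2)$. Both $f_i(t)$ and $f_i(1-t)$ are at most $(\omega/r)\sqrt t\leq1/8$, while $L(1-t)\geq1/2$. Thus $f_i^\sharp/L\leq1/4$ at the point $1-t$. Since $\Psi\geq1/2$ on $(0,1/4]$, formula \eqref{split} gives $\Delta\geq r^2/(256\,\omega^2)$. We conclude by \eqref{rhoDelta}.
\end{proof}

\begin{proof}[Proof of \eqref{eq1} and of Theorem~\ref{teo2}]
It suffices to prove \eqref{eq2}. Write $\nu$, $\omega$, $r$ for $\nu(K)$, $\omega(K)$, $r(K)$, and note that $r\leq\omega/2$. We may assume that $\nu\leq n/16$, since otherwise $\e(n/\nu)>1$ and there is nothing to prove.

By the classification of finite reflection groups \cite{hum}, an irreducible one of rank $d\geq9$ has type $A_d$, $B_d$ or $D_d$. In each case it contains a subgroup of type $A_{d-1}$ or $A_d$, whose fixed subspace has dimension at most $1$. We keep these subgroups and discard the components of rank at most $8$. Then $K$ is invariant under a group $W$ that acts as in \eqref{blocks} on a subspace $E$, with $1\leq m\leq\nu$ blocks, and acts trivially on $E^\perp$. Moreover $k:=\dim E^\perp\leq8\nu\leq n/2$. If $k=0$, we apply Proposition~\ref{prop-main} directly.

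Let $k\geq1$, and let $K'$ be the orthogonal projection of $K$ onto $E$. This body is $W$-invariant, has width at least $\omega$, and has inradius at least $r$. Averaging over $W$ shows that $K\cap E^\perp$ is the projection of $K$ onto $E^\perp$. So this section also has width at least $\omega$, and by \eqref{quarter} its volume is at least $\kappa_k(\omega/4)^k$.

The section--projection inequality of Rogers and Shephard \cite{rs2} states that
\[
|K'|\,|K\cap E^\perp|\leq\binom nk|K| .
\]
Since $\kappa_{n-k}\kappa_k\geq\kappa_n$ and $\binom nk\leq(en/k)^k$, we obtain
\[
\frac{\rho(K)}\omega\geq\Big(\frac k{4en}\Big)^{k/n}\Big(\frac{\rho(K')}\omega\Big)^{1-k/n}.
\]
The first factor is at least $e^{-C\e(n/\nu)}$. To the second we apply Proposition~\ref{prop-main}, noting that $\e((n-k)/m)\leq\sqrt2\,\e(n/\nu)$. The lower bound in that proposition is smaller than $1$, so it only increases when raised to the power $1-k/n$. Therefore
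\[
\frac{\rho(K)}\omega\geq\gamma_*\exp\Big(\frac{r^2}{256\,\omega^2}-C\e(n/\nu)\Big),
\]
and \eqref{eq2} follows from $e^x\geq1+x$.
\end{proof}

\section{Proof of the quantitative P\'al inequality via asymmetry}\label{sec-asym}

Here we use both nonnegative terms in \eqref{split}. The first says that $f^\sharp$ is close to $L$. The second says that a tangent line of $f$ is close to $L$, and this lets us return from $f^\sharp$ to $f$.

\begin{proof}[Proof of Theorem~\ref{teo3}]
We keep the notation of the proof of Proposition~\ref{prop-main}, with $m=1$ and $\omega=\omega(K)$, and we drop the index $i$. Set
\[
\eta:=\frac{\rho(K)}\omega-\gamma_*+C_1\e(n).
\]
By \eqref{rhoDelta}, if $C_1$ is large then $\eta\geq\e(n)$ and $\Delta\leq C\eta$. We have to show that $\mathcal A(K)\leq C\sqrt\eta$, and we may assume that $\eta$ is smaller than any given absolute constant. Replacing $K$ by $-K$ reflects $f$. So we may also assume that $f$ has a nondecreasing supporting line $\Lambda$ at $1/2$.

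\smallskip
\emph{(The profile).} We claim that
\begin{equation}\label{claim}
J:=\int_0^1\log_+\frac fL\leq C\sqrt\eta .
\end{equation}
By \eqref{split}, \eqref{leq1} and Proposition~\ref{prop-1d},
\[
\int_0^1\Psi\Big(\frac{f^\sharp}L\Big)\leq C\eta,\qquad\int_{t_0}^1\frac{\Lambda-f^\sharp}L\leq C\eta .
\]
Since $|x-1|\leq C(\sqrt{\Psi(x)}+\Psi(x))$, the first bound gives $\int_0^1|f^\sharp/L-1|\leq C\sqrt\eta$. With the second we get $\int_{t_0}^1|\Lambda-L|\leq C\sqrt\eta$. Both $\Lambda$ and $L$ are affine on $[t_0,1]$, so $|\Lambda-L|\leq C\sqrt\eta$ at every point of this interval. As $f\leq\Lambda$ and $\Lambda$ is nondecreasing, we deduce that
\[
f\leq(1+C\sqrt\eta\,)L\ \text{ on }[t_0,1],\qquad f\leq L(t_0)+C\sqrt\eta\ \text{ on }[0,t_0].
\]
Hence $[t_0,1]$ contributes at most $C\sqrt\eta$ to $J$. So does the part of $(0,t_0)$ on which $f=f^\sharp$.

Let $B$ be the remaining part of $(0,t_0)$. For $t\in B$ we have $f^\sharp(1-t)=f(t)$, and therefore
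\[
\frac{f^\sharp(1-t)}{L(1-t)}\leq\frac{L(t_0)+C\sqrt\eta}{L(1-t_0)}\leq1-c .
\]
It follows that $|B|\leq C\eta$. Since $L(t)\geq\tau t$, the set $B$ contributes at most $\int_0^{C\eta}\log(C/t)\,dt\leq C\sqrt\eta$ to $J$. This proves \eqref{claim}.

\smallskip
\emph{(The intersection).} Let $M:=\max\{f,L\}$, and let $v'\in\Ch$ have gaps
\[
g_j(v')=\frac1{\lambda M(j/N)} .
\]
These are at most the gaps of $v$, so $v'\in K$ by \eqref{parts} and \eqref{rado}. Also $\langle\lambda v',y_*\rangle\leq n$ and $\lambda\geq n\sqrt{2N}/\omega$, so $v'\in\omega P_n$. Thus $\Pi(v')\subset K\cap\omega P_n$.

Both $f$ and $L$ are concave and vanish at $0$. Hence $M(t)\geq(Nt/j)M(j/N)$ for $t\leq j/N$. Integrating the logarithm of this inequality over $I_j$, and using $M\geq1/2$ on $I_N$, we find
\[
\sum_{j=1}^n\log M(j/N)\leq N\int_0^1\log M+C\log N=N(J-h)+C\log N .
\]
Lemma~\ref{lem-perm} and the computation that led to \eqref{rhoDelta} now give
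\[
\rho(K\cap\omega P_n)\geq\gamma_*\,\omega\,e^{-J-C\e(n)} .
\]
On the other hand $\rho(K)\leq(\gamma_*+\eta)\omega$. By \eqref{claim} we conclude that $\mathcal A(K)\leq C\sqrt\eta$.
\end{proof}

\section{Sharpness of the constant and of the exponent}\label{sec-sharp}

The lower bound tested the width in one direction only, in which the two supporting hyperplanes are equally far from the origin. To show that $P_n$ is wide in every direction, we must also allow unequal distances. The next lemma shows that the balanced case is the worst.

\begin{lemma}\label{lem-U}
Let $b,b'>0$ and $U(t):=\min\{bL(t),\,b'L(1-t)\}$. Then
\[
\int_0^1(U')^2\leq\frac{(b+b')^2}2 .
\]
\end{lemma}

\begin{proof}
By homogeneity and symmetry, assume $b\in[1,2)$ and $b'=2-b$. Let $q\in(0,1/2]$ be the point where $bL(q)=b'L(1-q)$. The integral equals
\[
\Phi(b):=b^2\mathcal E(q)+b'^2\mathcal E(1-q),
\]
and $\Phi(1)=2$ by \eqref{energy}. We show that $\Phi$ is nonincreasing.

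Put $X=L(q)$, $Y=L(1-q)$, $d=L'(q)$ and $q_0=\min\{q,t_0\}$. Then $X\leq Y$ and $L'(1-q)=\tau$, and we have
\[
b=\frac{2Y}{X+Y},\qquad b'=\frac{2X}{X+Y},\qquad\frac{dq}{db}=-\frac{X+Y}{bd+b'\tau}.
\]
By \eqref{energy}, $\mathcal E(q)=Xd+q_0$ and $\mathcal E(1-q)=Y\tau+t_0$. Therefore
\begin{align*}
\frac{X+Y}2\,\Phi'(b)&=2Y\mathcal E(q)-2X\mathcal E(1-q)-(X+Y)(Yd-X\tau)\\
&=2Yq_0-2Xt_0-(Y-X)(Yd+X\tau)\\
&\leq(Y-X)(2q_0-Yd-X\tau).
\end{align*}
As a function of $q$, the quantity $Yd+X\tau$ has derivative $YL''(q)\leq0$. So it is at least its value at $q=1/2$, which is $2(1-t_0)>1$ by \eqref{bary}. Since $2q_0<1$, we get $\Phi'(b)\leq0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq1sharp}]
We begin with the width. By symmetry it is enough to consider directions $\theta\in\Ch\setminus\{0\}$. The support function of $P(y_*)$ is $n$ times the gauge of $\Pi(y_*)$. The decreasing rearrangement of $-\theta$ has partial sums $s_{N-j}(\theta)$. So \eqref{rado} gives $h_{P(y_*)}(\theta)=nb$ and $h_{P(y_*)}(-\theta)=nb'$, where
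\[
b=\max_{1\leq j\leq n}\frac{s_j(\theta)}{L(j/N)},\qquad b'=\max_{1\leq j\leq n}\frac{s_j(\theta)}{L(1-j/N)} .
\]
Let $u$ be the piecewise affine function with $u(j/N)=s_j(\theta)$, and let $U$ be as in Lemma~\ref{lem-U}. Then $u\leq U$ at the nodes, and both functions vanish at $0$ and $1$. Since $-u''$ is a nonnegative measure supported on the nodes,
\[
\int_0^1(u')^2=\int u\,(-u'')\leq\int U\,(-u'')=\int_0^1u'U' .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem-U},
\[
N|\theta|^2=\int_0^1(u')^2\leq\int_0^1(U')^2\leq\frac{(b+b')^2}2 .
\]
So the width of $P(y_*)$ in the direction of $\theta$ is $n(b+b')/|\theta|\geq n\sqrt{2N}$. This means that $\omega(P_n)\geq1$.

We turn to the volume. As $L$ is increasing,
\[
\sum_{j=1}^n\log L(j/N)\geq N\int_0^{n/N}\log L\geq-nh-C .
\]
By \eqref{volP} and \eqref{Pn}, it follows that $|P_n|\leq C\sqrt n\,e^{nh}(2n)^{-n/2}$. Stirling's formula gives $\kappa_n\geq c\,n^{-1/2}(2\pi e/n)^{n/2}$. Together with \eqref{entropy} this yields $|P_n|\leq Cn\,\gamma_*^n\kappa_n$, and the proof of Theorem~\ref{teo1} is complete.
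\end{proof}

It remains to show that the exponent $2$ in \eqref{eq2} is sharp. For $0<\delta\leq1/2$ consider the concave function
\[
L_\delta(t):=\min\{L(t),\ L(1)(1-t)/\delta\}.
\]
Let $y_\delta\in\Ch$ have partial sums $L_\delta(j/N)$, and put $K_{n,\delta}:=P(y_\delta)/(n\sqrt{2N})$. Since $L_\delta\leq L$, this body contains $P_n$, so its width is at least $1$.

We have $L_\delta=L$ on $[0,1-\delta]$, and $L_\delta(t)\geq L(t)(1-t)/\delta$ on $[1-\delta,1]$. Hence
\[
\sum_{j=1}^n\log\frac{L_\delta(j/N)}{L(j/N)}\geq\sum_{1\leq i\leq\delta N}\log\frac i{\delta N}\geq-\delta N ,
\]
and \eqref{volP} gives $|K_{n,\delta}|\leq e^{\delta N}|P_n|$. By \eqref{eq1sharp},
\[
\limsup_{n\to\infty}\frac{\rho(K_{n,\delta})}{\omega(K_{n,\delta})}-\gamma_*\leq\gamma_*(e^\delta-1)\leq C\delta .
\]
The same volume bound and \eqref{quarter} show that $\omega(K_{n,\delta})\leq C$.

Finally, $N|y_\delta|^2\leq\int_0^1(L_\delta')^2\leq C/\delta$, and $P(y_\delta)$ contains the ball of radius $n/|y_\delta|$ centered at the origin. Therefore
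\[
\frac{r(K_{n,\delta})}{\omega(K_{n,\delta})}\geq c\sqrt\delta .
\]
Letting first $n\to\infty$ and then $\delta\to0$, we see that \eqref{eq2} fails for every exponent smaller than $2$, whatever the constants.

\end{document}
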